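\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the limit formula for the\\ Hilbert-Kunz multiplicity of $\sum x_i^{d_i}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gessel and Monsky found the limit, as $p\to\infty$, of the Hilbert-Kunz multiplicity of $\sum x_i^{d_i}$ in characteristic $p$. For a sum of $s$ squares it exceeds $1$ by the coefficient of $z^{s-1}$ in $\sec z+\tan z$. We give a short, self-contained proof of both results, by counting the degrees divisible by $q=p^n$ in a graded Jordan decomposition. The same count shows that the multiplicity is at least its limit for every $p$.
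\end{abstract}

\section{Introduction}

Fix $s\ge2$ and positive integers $d_1,\dots,d_s$ with product $d$. For a prime $p$, put $k=\Z/p$, $A=k[x_1,\dots,x_s]$ and $h=\sum x_i^{d_i}$. Throughout, $q=p^n$ with $n\ge1$, and $e_n=\dim_k A/(h,x_1^q,\dots,x_s^q)$. The Hilbert-Kunz multiplicity of $h$ is $\mu=\lim_{n\to\infty}e_n/q^{s-1}$; this limit exists by \cite{Mo}. Gessel and Monsky \cite{GM} proved that as $p\to\infty$, $\mu$ tends to
\begin{equation}\label{eq:L}
L=\frac{2^{1-s}d}{(s-1)!}\sum_{\lambda\in\Z}C_\lambda,
\qquad
C_\lambda=\sum_{\epsilon\in\{\pm1\}^s}\epsilon_1\cdots\epsilon_s
\Bigl(\frac{\epsilon_1}{d_1}+\dots+\frac{\epsilon_s}{d_s}-2\lambda\Bigr)_+^{s-1},
\end{equation}
where $t_+=\max(t,0)$. They also proved that when every $d_i$ is $2$, $L-1$ is the coefficient of $z^{s-1}$ in $\sec z+\tan z$. These statements are Theorems \ref{thm:limit} and \ref{thm:quadric} below.

The argument in \cite{GM} quotes a colength formula of Han and Monsky \cite{HM}, and reaches $\sec z+\tan z$ through Eulerian polynomials. Later proofs for quadrics use limits of $F$-signature functions \cite{CSTZ}, integral equations \cite{Me1}, or Ehrhart theory \cite{PSSY}, and Meng \cite{Me2} has expressed $\mu$ for quadrics by finite trigonometric sums. All of these build on the calculations of \cite{HM}.

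Our proof needs none of those calculations. We compare the number of Jordan blocks of $\sum x_i$ with the dimension of the part of a graded module whose degree is divisible by $q$. A block contributes at most $1$ to this dimension, which bounds $\mu$ below. When $q=p$ each block contributes exactly $1$, which bounds $\mu$ above; to see this we only have to tensor with a block of size $2$. Both bounds count lattice points in the same polytopes, and one Fourier series then gives $\sec z+\tan z$. As a by-product we get $\mu\ge L$ for all $p$. For quadrics this inequality was conjectured by Watanabe and Yoshida \cite{WY}. It was proved for large $p$ by Trivedi \cite{Tr}, and for all odd $p$ by Meng \cite{Me1} and again by Kahane \cite{Ka}.

Several ingredients are old, though we prove them here. Lemma \ref{lem:compare} is essentially Lemma 1.2 of \cite{GM}. The use of $k[T]$-modules comes from \cite{HM}, and the equality in Theorem \ref{thm:count} is a case of Theorem 2.20 there. The rule \eqref{eq:cg} and the induction based on it are standard for representations of $\Z/p$ (see \cite{Gr}) and for tilting modules of $SL_2$. A more general centering statement than the one we need is \cite[Proposition 3.3]{KMRR}. Lower bounds for $e_n$ from the middle degrees of $A/(x_1^q,\dots,x_s^q)$ appear in \cite{BC}.

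The first step replaces $h$ by a linear form.

\begin{definition}
For an $s$-tuple $a$ of positive integers, $D_p(a)=\dim_k A/(\sum x_i,x_1^{a_1},\dots,x_s^{a_s})$. When the $a_i$ are odd, $N_q(a)$ is the number of $j\in\Z^s$ such that $|j_i|<a_i/2$ for all $i$ and $q$ divides $\sum j_i$.
\end{definition}

\begin{lemma}\label{lem:compare}
If $d_ia_i\le q$ for all $i$, then $e_n\ge dD_p(a)$. If $d_ia_i\ge p$ for all $i$, then $\mu\le dp^{1-s}D_p(a)$.
\end{lemma}

\begin{proof}
The ideal $(h,x_1^{d_1a_1},\dots,x_s^{d_sa_s})$ has colength $dD_p(a)$, because $A$ has a basis of $d$ elements over $k[x_1^{d_1},\dots,x_s^{d_s}]$. Inclusion of ideals now gives the first claim. Under the second hypothesis it gives $e_n\le dD_p(ra)$, where $r=q/p$. The ring $A/(\sum x_i)$ is a polynomial ring in $s-1$ variables, so it is free of rank $r^{s-1}$ over its subring of $r$th powers. Hence $D_p(ra)=r^{s-1}D_p(a)$. Divide by $q^{s-1}$ and let $n\to\infty$.
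\end{proof}

By a \emph{module} we now mean a finite-dimensional $k[T]$-module, graded by $\frac12\Z$, on which $T$ raises degrees by $1$. On a tensor product over $k$, degrees add and $T$ acts as $T\otimes1+1\otimes T$. A \emph{string} of length $a$ is a module with a homogeneous basis $v,Tv,\dots,T^{a-1}v$, where $T^av=0$. By the graded Jordan form, a module $M$ is a direct sum of $\dim_k M/TM$ strings. Their lengths and degrees are determined by $M$, since they can be read off from the ranks of the powers of $T$ in each degree. Let $V_a$ be the string with degrees $-\frac{a-1}2,\dots,\frac{a-1}2$, and let $V_0=0$.

\begin{definition}
A module is \emph{balanced} if each of its strings either has length $p$ or is a $V_a$ with $a<p$.
\end{definition}

Direct sums and direct summands of balanced modules are balanced.

\begin{lemma}\label{lem:balanced}
If $M$ is balanced and $1\le a\le p$, then $V_a\otimes M$ is balanced.
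\end{lemma}

\begin{proof}
The module $V_2\otimes V_a$ is $k[x,y]/(x^2,y^a)$, with $T=x+y$ and with $1$ in degree $-a/2$. Now $k[x,y]/(x^2)$ is free over $k[T]$ on $1$ and $x$. In this ring the ideal $(y^a)$ is spanned over $k[T]$ by
\[
y^a=T^{a-1}(T-ax)\qquad\text{and}\qquad xy^a=T^ax .
\]
If $a=p$ these elements are $T^p$ and $T^px$, so the quotient is a sum of two strings of length $p$. If $a<p$, then $1$ and $w=T-ax$ form another basis over $k[T]$, and the ideal is spanned by $T^{a-1}w$ and $T^{a+1}$. As $w$ has degree $1-a/2$, we get
\begin{equation}\label{eq:cg}
V_2\otimes V_a\cong V_{a+1}\oplus V_{a-1}\qquad(1\le a<p).
\end{equation}
So tensoring with $V_2$ takes balanced modules to balanced modules. The lemma follows by induction on $a$. Indeed $V_1\otimes M=M$, and for $a<p$, \eqref{eq:cg} makes $V_{a+1}\otimes M$ a direct summand of $V_2\otimes(V_a\otimes M)$.
\end{proof}

\begin{theorem}\label{thm:count}
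Let the $a_i$ be odd and at most $q$. Then $D_p(a)\ge N_q(a)$, with equality if $q=p$.
\end{theorem}

\begin{proof}
Let $M=V_{a_1}\otimes\dots\otimes V_{a_s}$. Up to a shift in degree this is $A/(x_1^{a_1},\dots,x_s^{a_s})$ with $T=\sum x_i$, so $M$ is a sum of $D_p(a)$ strings. Since the $a_i$ are odd, all degrees in $M$ are integers, and $N_q(a)$ is the dimension of the part of $M$ in degrees divisible by $q$.

As $T^q=\sum x_i^q=0$, a string of $M$ occupies at most $q$ consecutive degrees. It therefore contributes at most $1$ to $N_q(a)$. If $q=p$, then $M$ is balanced by Lemma \ref{lem:balanced}. A string of length $p$ meets every residue class mod $p$, and a shorter string, being symmetric about $0$, meets degree $0$. So every string contributes exactly $1$.
\end{proof}

\section{The limit formula}

\begin{definition}
Let $u_i$ be the indicator function of $[-\frac1{2d_i},\frac1{2d_i}]$, and let $g$ be the convolution $u_1*\dots*u_s$.
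\end{definition}

The function $g$ is even and has compact support. It is continuous because $s\ge2$.

\begin{lemma}\label{lem:g}
For $\lambda\in\Z$, $g(\lambda)=\frac{2^{1-s}}{(s-1)!}C_\lambda$. Thus $C_\lambda=C_{-\lambda}$, and $L=d\sum_{\lambda\in\Z}g(\lambda)$.
\end{lemma}

\begin{proof}
Let $H$ be the indicator function of $[0,\infty)$. Almost everywhere, $u_i(t)=H(t+\frac1{2d_i})-H(t-\frac1{2d_i})$. The $s$-fold convolution of $H$ is $t_+^{s-1}/(s-1)!$. Expanding the product gives the classical formula
\[
g(t)=\frac1{(s-1)!}\sum_{\epsilon\in\{\pm1\}^s}\epsilon_1\cdots\epsilon_s\Bigl(t+\sum_i\frac{\epsilon_i}{2d_i}\Bigr)_+^{s-1}.
\]
Put $t=-\lambda$ and use the evenness of $g$.
\end{proof}

In the rest of this section, implied constants depend only on $d_1,\dots,d_s$.

\begin{lemma}\label{lem:volume}
If the $a_i$ are odd and $|a_i-q/d_i|\le2$, then $dN_q(a)=Lq^{s-1}+O(q^{s-2})$.
\end{lemma}

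\begin{proof}
Sort the tuples counted by $N_q(a)$ according to the integer $\lambda=\frac1q\sum j_i$, which is $O(1)$. After $j_s$ is eliminated, those with a given $\lambda$ are the points of $\Z^{s-1}$ satisfying
\[
|j_i|<\tfrac{a_i}2\quad(i<s),\qquad |\lambda q-j_1-\dots-j_{s-1}|<\tfrac{a_s}2 .
\]
By the definition of convolution, $q^{s-1}g(\lambda)$ is the volume of the region in $\R^{s-1}$ given by the same inequalities with $q/d_i$ in place of $a_i$. This region and the union of the unit cubes centered at our points both lie in a cube of side $O(q)$. They differ only within distance $O(1)$ of the $2s$ hyperplanes defining the region. So the number of points is $q^{s-1}g(\lambda)+O(q^{s-2})$. Sum over $\lambda$ and apply Lemma \ref{lem:g}.
\end{proof}

\begin{theorem}\label{thm:limit}
We have $L\le\mu\le L+O(1/p)$. In particular, as $p\to\infty$,
\[
\mu\to\frac{2^{1-s}d}{(s-1)!}\sum_{\lambda\in\Z}C_\lambda=\frac{2^{1-s}d}{(s-1)!}\Bigl(C_0+2\sum_{\lambda>0}C_\lambda\Bigr).
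\]
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:compare}, Theorem \ref{thm:count} and Lemma \ref{lem:volume}, in that order, for two choices of $a$. First fix $p$, take $q\ge\max d_i$, and let $a_i$ be the largest odd integer $\le q/d_i$. Then
\[
e_n\ge dD_p(a)\ge dN_q(a)=Lq^{s-1}+O(q^{s-2}),
\]
and letting $n\to\infty$ gives $\mu\ge L$. For the upper bound we may assume $p$ is odd. Let $a_i$ be the smallest odd integer $\ge p/d_i$. Then $a_i\le p$, and
\[
\mu\le dp^{1-s}D_p(a)=dp^{1-s}N_p(a)=L+O(1/p).\qedhere
\]
\end{proof}

\section{The case $h=\sum x_i^2$}

We first rewrite $L$ by Poisson summation. This step applies to arbitrary $d_i$.

\begin{lemma}\label{lem:fourier}
$\displaystyle L=1+\sum_{m\in\Z,\ m\ne0}\ \prod_{i=1}^s\frac{\sin(\pi m/d_i)}{\pi m/d_i}$.
\end{lemma}

\begin{proof}
The function $G(t)=d\sum_{\lambda\in\Z}g(t+\lambda)$ is continuous, has period $1$, and satisfies $G(0)=L$. Its $m$th Fourier coefficient is
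\[
d\int_\R g(t)e^{-2\pi\mathrm{i}mt}\,dt=\prod_{i=1}^s d_i\int_\R u_i(t)e^{-2\pi\mathrm{i}mt}\,dt .
\]
This is $1$ for $m=0$, and otherwise it is the product in the statement. Since $s\ge2$ the coefficients are absolutely summable, so the Fourier series converges to $G$ everywhere. Evaluate it at $0$.
\end{proof}

\begin{example}
Take $s=4$ and $d_1=\dots=d_4=4$. Then $\sin^4(\pi m/4)$ is $\frac14$ for odd $m$, $1$ for $m\equiv2\pmod4$, and $0$ otherwise. As $1^{-4}+3^{-4}+5^{-4}+\cdots=\pi^4/96$, we find $L=1+2\cdot\frac{4^4}{96}\left(\frac14+\frac1{16}\right)=\frac83$, in agreement with \cite[Example 2.5]{GM}.
\end{example}

When every $d_i$ is $2$, the series in Lemma \ref{lem:fourier} is one that Euler summed; see \cite{El} for its history.

\begin{theorem}\label{thm:quadric}
Let $h=x_1^2+\dots+x_s^2$, and let $c$ be the coefficient of $z^{s-1}$ in the Taylor series of $\sec z+\tan z$. Then $\mu\to1+c$ as $p\to\infty$, and $\mu\ge1+c$ for every $p$.
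\end{theorem}

\begin{proof}
By Theorem \ref{thm:limit} it is enough to show that $L=1+c$. In Lemma \ref{lem:fourier} the terms with $m$ even vanish, and the terms for $m$ and $-m$ are equal. For odd $m$, exactly one of $\pm m$ has the form $4j+1$, and $\sin\frac{(4j+1)\pi}2=1$. So
\[
L=1+2\sum_{j\in\Z}\Bigl(\frac{2}{(4j+1)\pi}\Bigr)^{s}.
\]
Now use Euler's expansion $\cot w=\lim_{R\to\infty}\sum_{|j|\le R}(w+j\pi)^{-1}$, which converges locally uniformly away from the poles. It gives
\[
\sec z+\tan z=\cot\Bigl(\frac\pi4-\frac z2\Bigr)=\lim_{R\to\infty}\sum_{|j|\le R}\frac{2}{(4j+1)\frac\pi2-z},
\]
uniformly for complex $z$ near $0$. We may therefore take the coefficient of $z^{s-1}$ term by term, and the result is $L-1$.
\end{proof}

\end{document}
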